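\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\modu}{\operatorname{mod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Selforthogonal algebras]
{The structure and global dimension of selforthogonal algebras}
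\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16G60, 16E10, 16E40. Secondary: 16G70.}

\begin{abstract}
A finite-dimensional algebra over an algebraically closed field is
selforthogonal if no indecomposable module has a non-zero
self-extension of positive degree. We show that this happens exactly
when the support algebra of every indecomposable module is
representation-directed and is the quotient by a stratifying ideal. We
deduce that a selforthogonal algebra with $n$ simple modules has
global dimension at most $n-1$, and that exactly one basic algebra
attains this bound. A characterisation and the bound were previously
obtained for Nakayama algebras in \cite{BHMPS}. We also determine the
Hochschild cohomology ring of every selforthogonal algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\kk$ is an algebraically closed field and $A$ is a
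finite-dimensional $\kk$-algebra with $n$ simple modules up to
isomorphism. Following Bauwens, Hartung, Marczinzik, Poelders and
Schmitz \cite{BHMPS}, we call $A$ \emph{selforthogonal} if
$$\Ext^i_A(M,M)=0\quad\text{for all $i\geq 1$ and all indecomposable
$A$-modules $M$.}$$
The standard examples are the representation-directed algebras, that
is, those with no cycle of non-zero non-isomorphisms between
indecomposable modules. There are others, and the quiver of a
selforthogonal algebra may contain oriented cycles.

It is proved in \cite{BHMPS} that a selforthogonal algebra is
representation-finite and Schurian, that it has finite global
dimension, and that all its indecomposable modules are bricks. For
Nakayama algebras the same paper goes further. A connected Nakayama
algebra of finite global dimension is selforthogonal precisely when
its global dimension is less than twice its magnitude, and in that
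case the global dimension is at most $n-1$
\cite[Theorem 4.9 and Corollary 4.10]{BHMPS}. The proofs rest on the
combinatorics of uniserial modules. This leaves the problems of
characterising the selforthogonal algebras in general and of finding
the best bound for their global dimension. For comparison, finite
global dimension is at most $2n-2$ for Nakayama algebras \cite{Gu},
and is unbounded for arbitrary algebras with two simple modules
\cite{Gr}; see \cite{HZ} for a survey.

In this paper we solve both problems. For an $A$-module $M$, let
$A_M=A/AeA$ be its support algebra, so that the $A_M$-modules are the
$A$-modules all of whose composition factors occur in $M$. We show in
Theorem \ref{thm:class} that $A$ is selforthogonal if and only if, for
every indecomposable $M$, the algebra $A_M$ is representation-directed
and the inclusion $\modu A_M\to\modu A$ preserves all $\Ext$ groups.
The second condition says that $AeA$ is a stratifying ideal. Theorems
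\ref{thm:gldim} and \ref{thm:equality} show that $\gldim A\leq n-1$,
and that the only basic algebra for which equality holds is the
linearly oriented algebra of type $\mathbb{A}_n$ with radical square
zero. Theorem \ref{thm:HH} shows that $\HH^i(A)=0$ for $i\geq2$, which
extends a result of Happel \cite{H} on representation-directed
algebras.

The difficulty is that extensions between the composition factors of
$M$ can cancel in $\Ext_A^*(M,M)$. We rule this out by comparing two
minimal projective bimodule resolutions. The resolution of an
Auslander algebra shows that any such cancellation produces a class in
a twisted Hochschild homology group, and that this class lifts to
arbitrarily large finite parts of the universal cover of $A$. The
resolution of the cover itself, together with Keller's theorem
\cite{K} on algebras of finite global dimension, shows that no such
class exists. Auslander algebras were used earlier in the study of
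Hochschild cohomology of representation-finite algebras; see
\cite{H,BL}.

\bigskip

The paper is arranged as follows. Section 1 collects the covering
theory that we need. Sections 2 and 3 treat the two bimodule
resolutions, and section 4 combines them. The characterisation of
selforthogonal algebras is in section 5, their global dimension is
studied in section 6, and their Hochschild cohomology in section 7.
The results are gathered in section 8.

\section{The universal cover}

\subsection{Conventions on notation}

Modules are finite-dimensional right modules, paths are composed from
left to right, $\ot$ means $\ot_\kk$, and $D=\Hom_\kk(-,\kk)$. A
locally bounded category $\La$ is regarded as an algebra
$\bigoplus_{a,b}e_a\La e_b$ with one idempotent $e_a$ for each vertex
$a$. The simple module at $a$ is $S_a$, and $\supp X$ is the set of
vertices $a$ with $Xe_a\neq0$. We identify a set of vertices with the
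full subcategory on it. Such a set $C$ is \emph{convex} if every path
with both ends in $C$ lies in $C$. In that case $C=\La/J_C$ for the
ideal
$$J_C=\bigoplus_{(a,b)\notin C\times C}e_a\La e_b.$$
Thus $C$-modules are $\La$-modules, and it is standard that
$\Ext_C^*(X,Y)=\Ext^*_\La(X,Y)$ for $C$-modules $X$ and $Y$. We write
$P^C_a$ and $I^C_a$ for the projective cover and the injective
envelope of $S_a$ over $C$.

\subsection{The cover of a selforthogonal algebra}

Until the end of section 4, the algebra $A$ is basic, connected and
selforthogonal. By \cite[Theorems 1.1 and 1.2]{BHMPS}, $A$ is
representation-finite of finite global dimension,
$\End_A(M)=\kk$ for every indecomposable $M$, and
$\dim e_aAe_b\leq1$ for all vertices $a,b$. A representation-finite
algebra of finite global dimension is standard; see
\cite[Corollary 3.3]{E}, and \cite{BGRS} for the underlying structure
theory. Hence the covering theory of \cite{BG,G,BrG} applies. It
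provides a Galois covering $\La\to A=\La/G$ with the following
properties. Here $gX$ denotes the translate of a $\La$-module $X$ by
$g\in G$, so that $gS_a=S_{ga}$.

\begin{enumerate}
\item[(C1)] $G$ is a finitely generated free group which acts freely
on the vertices of $\La$.
\item[(C2)] The push-down functor $F\colon\modu\La\to\modu A$ is exact
and preserves simple modules and projective covers. It induces a
bijection from the $G$-orbits of indecomposable $\La$-modules to the
indecomposable $A$-modules, and
$$\Ext^i_A(FX,FY)=\bigoplus_{g\in G}\Ext^i_\La(X,gY)\qquad(i\geq0).$$
\item[(C3)] The quiver of $\La$ has no oriented cycles, and each
finite set of vertices lies in a finite connected convex subcategory.
Every finite convex subcategory is representation-directed, and is
simply connected if it is connected.
\end{enumerate}

We also use the following properties of representation-directed
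algebras; see \cite{Bo}, \cite[2.4]{R} or \cite[Chapter IX]{ASS}.

\begin{enumerate}
\item[(C4)] Let $M$ be an indecomposable $\La$-module and $B=\supp M$.
Then $B$ is convex, $\pd_BM\leq1$ and $\gldim B\leq2$. The Euler form
$q$ of $B$ is positive on all non-zero vectors with non-negative
integer entries. Such a vector $x$ is the dimension vector of an
indecomposable $B$-module if and only if $q(x)=1$.
\end{enumerate}

By (C2), $\gldim\La=\gldim A<\infty$. In sections 2--4 we fix an
element $g\neq1$ of $G$, and for $\La$-modules $X$ and $Y$ we set
$$\eps(X,Y)=\sum_{i\geq0}\dim\Ext^i_\La(X,gY).$$
This number is finite. If $N$ is indecomposable then
$\Ext^*_A(FN,FN)=\kk$, so (C2) gives
\begin{equation}\label{eq:hyp}
\eps(N,N)=0\quad\text{for every indecomposable $\La$-module $N$.}
\end{equation}

\section{The minimal projective bimodule resolution of the cover}

\subsection{Twisted Hochschild homology}

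For a $\La$-bimodule $W=\bigoplus e_aWe_b$, let $\mathcal{C}^g(W)$ be
the complex with
$$\mathcal{C}^g_r(W)=\bigoplus_{a_0,\ldots,a_r}
e_{a_0}We_{a_1}\ot e_{a_1}\La e_{a_2}\ot\cdots\ot e_{a_r}\La e_{ga_0},$$
where $\mathcal{C}^g_0(W)=\bigoplus_ae_aWe_{ga}$. The differential is
$\partial=\sum_{i=0}^r(-1)^id_i$. For $i<r$, the map $d_i$ multiplies
the factors in positions $i$ and $i+1$, and
$$d_r(w\ot x_1\ot\cdots\ot x_r)=g^{-1}(x_r)w\ot x_1\ot\cdots\ot x_{r-1}.$$
Let $H(W)$ be the total homology of this complex. A short exact
sequence of bimodules gives a long exact sequence in $H$.

For $\La$-modules $X$ and $Y$, the complex attached to the bimodule
$\Hom_\kk(X,Y)=DX\ot Y$ is the bar complex which computes
$\Tor^\La_*(Y,D(gX))=D\Ext^*_\La(Y,gX)$. Therefore
\begin{equation}\label{eq:hom}
\dim H(\Hom_\kk(X,Y))=\eps(Y,X).
\end{equation}

The next lemma combines the usual decomposition of a Hochschild
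complex along conjugacy classes with the following theorem of Keller
\cite[2.5]{K}, whose degree zero part goes back to Lenzing \cite{L}.
If $A'$ is a basic finite-dimensional $\kk$-algebra of finite global
dimension, then $\HH_*(A')$ is spanned by the classes in $\HH_0(A')$
of the vertex idempotents.

\begin{lemma}\label{lem:keller}
We have $H(\La)=0$.
\end{lemma}

\begin{proof}
The centraliser of $g$ in the free group $G$ is infinite cyclic, say
$\langle z\rangle$ with $g=z^m$ and $m\geq1$. By M.~Hall's theorem
\cite{Ha}, some subgroup $G'$ of finite index contains $g$ and none of
$z,\ldots,z^{m-1}$. The centraliser of $g$ in $G'$ is then
$\langle g\rangle$. The algebra $A'=\La/G'$ is finite-dimensional and
has the same global dimension as $\La$.

The Hochschild complex of $A'$, taken relative to its vertex
idempotents, is the complex of $G'$-coinvariants of
$\bigoplus_{\gamma\in G'}\mathcal{C}^\gamma(\La)$. It splits according
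to the conjugacy class of $\gamma$. The vertex idempotents lie in the
summand for $\gamma=1$, so all other summands are exact by Keller's
theorem. The summand for the class of $g$ is the cokernel of $1-g$ on
$\mathcal{C}^g(\La)$. This map is injective, because $\langle g\rangle$
is infinite and acts freely on the vertices. Hence $1-g$ is bijective
on $H(\La)$.

On the other hand, $g$ acts trivially on $H(\La)$. To see this, put
$$t(x_0\ot\cdots\ot x_r)=(-1)^rg^{-1}(x_r)\ot x_0\ot\cdots\ot x_{r-1}$$
and $\nu=1+t+\cdots+t^r$ in degree $r$, and let
$\partial'=\sum_{i<r}(-1)^id_i$. The identities
$\partial(1-t)=(1-t)\partial'$ and $\partial'\nu=\nu\partial$ hold, as
they do for any paracyclic module; see \cite{GJ}. So
$1-g^{-1}=1-t^{r+1}=(1-t)\nu$ factors through the complex with
differential $\partial'$, which is contractible. Thus $1-g$ is both
bijective and zero on $H(\La)$.
\end{proof}

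\subsection{Passing to finite subcategories}

As in \cite{H}, the minimal projective bimodule resolution
$\mathcal{P}$ of $\La$ has terms
\begin{equation}\label{eq:res}
\mathcal{P}^r=\bigoplus_{b,c}\La e_b\ot T^r(b,c)\ot e_c\La,\qquad
T^r(b,c)\cong D\Ext^r_\La(S_b,S_c).
\end{equation}
It is bounded. Since $G$ acts freely on pairs of vertices, we may
choose the generators of each successive kernel on representatives of
the orbits and then translate them. We may therefore assume that $G$
acts on $\mathcal{P}$.

Using $\mathcal{P}$ in place of the bar resolution, we find that
$H(W)$ is the homology of a bounded complex
$$\mathcal{T}(W)=\bigoplus_{a,b}e_aWe_b\ot T^*(b,ga),$$
which depends on $W$ in an exact and functorial way. In particular
$H(W)$ is finite-dimensional if $W$ is.

\begin{proposition}\label{prop:zero}
For each finite convex $B\subseteq\La$ there is a finite convex
$C\supseteq B$ such that the projection $C\to B$ induces the zero map
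$H(C)\to H(B)$.
\end{proposition}

\begin{proof}
Let $Z$ be the centraliser of $g$ in $G$, and put
$\mathcal{T}_{a,b}=e_a\La e_b\ot T^*(b,ga)$. The group $Z$ acts on the
complex $\mathcal{T}(\La)$ and permutes these finite-dimensional
summands freely.

The triples $(a,b,c)$ with $e_a\La e_b\neq0$ and $T^*(b,c)\neq0$ form
finitely many $G$-orbits. If $h\in G$ takes $(a,b,ga)$ to
$(a',b',ga')$, then $hga=gha$ and so $h\in Z$. Hence the non-zero
$\mathcal{T}_{a,b}$ form finitely many $Z$-orbits. By Lemma
\ref{lem:keller}, $\mathcal{T}(\La)$ is therefore a bounded exact
complex of finitely generated free $\kk Z$-modules. So it has a
$\kk Z$-linear contracting homotopy $s$.

Since $s$ is given by a finite matrix over $\kk Z$, for each $(a,b)$
there are only finitely many $(a',b')$ for which the component
$\mathcal{T}_{a',b'}\to\mathcal{T}_{a,b}$ of $s$ is non-zero. By (C3)
there is a finite convex $C$ which contains $B$ and all the vertices
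$a',b'$ arising in this way from pairs $(a,b)\in B\times B$. Then $s$
maps $\mathcal{T}(J_C)$ into $\mathcal{T}(J_B)$. It therefore induces
a null-homotopy of the projection $\mathcal{T}(C)\to\mathcal{T}(B)$.
\end{proof}

\section{The bimodule resolution of the Auslander algebra}

In this section $C$ is a finite convex subcategory of $\La$. Sums over
$N$ run over the indecomposable $C$-modules, and sums over $X\to Y$
run over the arrows of the Auslander--Reiten quiver of $C$. We write
$\tau$ for the Auslander--Reiten translate over $C$. A term involving
$\tau N$ is omitted when $N$ is projective.

\subsection{An exact sequence of bimodules}

\begin{lemma}\label{lem:sequence}
There is an exact sequence of $C$-bimodules
$$0\to C\to\bigoplus_N\Hom_\kk(N,N)\to\bigoplus_{X\to Y}\Hom_\kk(X,Y)
\to\bigoplus_N\Hom_\kk(\tau N,N)\to0.$$
\end{lemma}

\begin{proof}
Let $V=\bigoplus_NN$ and $\Gamma=\End_C(V)$, and let $f_N\in\Gamma$ be
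the projection onto $N$. The minimal projective resolutions of the
simple $\Gamma$-modules come from the almost split sequences and from
the inclusions of the radicals of the indecomposable projective
$C$-modules \cite{ARS}. By \cite{H}, the minimal projective bimodule
resolution of $\Gamma$ therefore has the form
$$0\to\bigoplus_N\Gamma f_N\ot f_{\tau N}\Gamma\to
\bigoplus_{X\to Y}\Gamma f_Y\ot f_X\Gamma\to
\bigoplus_N\Gamma f_N\ot f_N\Gamma\to\Gamma\to0.$$
Apply $\Hom_{\Gamma^e}(-,\Hom_\kk(V,V))$ to its three projective
terms. The actions of $\Gamma$ and $C$ on $V$ commute, so the result
is a complex of $C$-bimodules. Its terms are the last three terms in
the statement, and its cohomology is $\Ext^*_\Gamma(V,V)$. Now $C$ is
a direct summand of $V$. Hence $V=\Hom_C(C,V)$ is a projective left
$\Gamma$-module, and its $\Gamma$-endomorphisms are the right
multiplications by the elements of $C$. So the cohomology is the
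bimodule $C$, in degree zero.
\end{proof}

\subsection{The dimension of $H(C)$}

Define
$$\delta(C)=\sum_{X\to Y}\eps(Y,X)-\sum_N\eps(N,\tau N).$$

\begin{lemma}\label{lem:mesh}
For each non-projective indecomposable $C$-module $N$,
\begin{equation}\label{eq:mesh}
\sum_{X\to N}\eps(N,X)=\eps(N,\tau N)=\sum_{\tau N\to X}\eps(X,\tau N).
\end{equation}
Moreover
\begin{equation}\label{eq:delta}
\delta(C)=\sum_{a\in C}\eps(P^C_a,S_a)=\sum_{b\in C}\eps(S_b,I^C_b).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\to\tau N\to E\to N\to0$ be the almost split sequence. Apply
$\Ext^*_\La(N,g(-))$ and $\Ext^*_\La(-,g\tau N)$ to it. By
\eqref{eq:hyp} we obtain $\eps(N,E)=\eps(N,\tau N)=\eps(E,\tau N)$,
which is \eqref{eq:mesh}.

Now group the arrows in the definition of $\delta(C)$ by their
targets. By \eqref{eq:mesh}, only the projective targets $P=P^C_a$
remain. Each contributes $\eps(P,\rad P)$, and this equals
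$\eps(P,S_a)$ because $\eps(P,P)=0$. If instead we group the arrows by
their sources, only the injective sources $I=I^C_b$ remain. Each
contributes $\eps(I/S_b,I)=\eps(S_b,I)$.
\end{proof}

\begin{proposition}\label{prop:onto}
We have $\dim H(C)=\delta(C)$. For every convex $B\subseteq C$, the map
$H(C)\to H(B)$ is surjective.
\end{proposition}

\begin{proof}
Write the sequence of Lemma \ref{lem:sequence} as
$0\to C\to W_0\to W_1\to W_2\to0$. By \eqref{eq:hyp} and
\eqref{eq:hom} we have $H(W_0)=0$. Hence
$$\dim H(C)=\dim H(W_0/C)\geq\dim H(W_1)-\dim H(W_2)=\delta(C).$$

Let $a$ be a source of the quiver of $C$, and let
$C'=C\setminus\{a\}$, which is again convex. The kernel of $C\to C'$
is $e_aC$, so there is an exact sequence of bimodules
$$0\to\Hom_\kk(S_a,P^C_a)\to C\to C'\to0.$$
It gives
\begin{equation}\label{eq:step}
\dim H(C)\leq\dim H(C')+\eps(P^C_a,S_a).
\end{equation}
Since $P^{C'}_c=P^C_c$ for all $c\in C'$, formula \eqref{eq:delta}
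shows that $\delta(C)=\delta(C')+\eps(P^C_a,S_a)$. Induction on the
number of vertices now gives $\dim H(C)\leq\delta(C)$. This proves the
first assertion. It follows that \eqref{eq:step} is an equality. So
all the connecting homomorphisms vanish, and $H(C)\to H(C')$ is
surjective.

The same holds for $C'=C\setminus\{b\}$ when $b$ is a sink. Indeed,
the kernel of $C\to C'$ is then $Ce_b=\Hom_\kk(I^C_b,S_b)$, and
$I^{C'}_c=I^C_c$ for all $c\in C'$. Thus \eqref{eq:delta} gives
$\dim H(C)=\dim H(C')+\eps(S_b,I^C_b)$, and again the connecting
homomorphisms vanish.

Finally, suppose that $c\in C\setminus B$. By convexity, either there
is no path from $B$ to $c$ or there is no path from $c$ to $B$. So
$C\setminus B$ contains a source or a sink of $C$. Hence $B$ is
obtained from $C$ by deleting sources and sinks one at a time, and the
second assertion follows.
\end{proof}

\begin{corollary}\label{cor:arrows}
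Let $B$ be a finite convex subcategory of $\La$. Then $\eps(Y,X)=0$
for every arrow $X\to Y$ in the Auslander--Reiten quiver of $B$.
\end{corollary}

\begin{proof}
Propositions \ref{prop:zero} and \ref{prop:onto} give $H(B)=0$, and so
$\delta(B)=0$. The Auslander--Reiten quiver of $B$ is finite and has
no oriented cycles, so we may use induction on the number of
predecessors of $Y$. If $Y=P^B_a$, then
$\eps(Y,\rad Y)=\eps(P_a^B,S_a)=0$ by \eqref{eq:delta}. Otherwise
\eqref{eq:mesh} expresses $\sum_{X\to Y}\eps(Y,X)$ as a sum over
arrows which end in proper predecessors of $Y$. Every term of that sum
is zero by induction.
\end{proof}

\section{Extensions between composition factors}

We can now exclude the cancellation described in the introduction.

\begin{theorem}\label{thm:key}
Let $M$ be an indecomposable $\La$-module and let $a,b\in\supp M$.
Then
$$\Ext^i_\La(S_a,S_{gb})=0\quad\text{for all $i\geq0$ and all $g\neq1$ in $G$.}$$
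\end{theorem}

\begin{proof}
Fix $g\neq1$, and call a pair of vertices $(a,b)$ \emph{bad} if
$\eps(S_a,S_b)\neq0$. In a bad pair $a\neq b$, by \eqref{eq:hyp}.
Suppose that the support of some indecomposable module contains a bad
pair. Choose such a module $M$ of least dimension, and a bad pair
$(a,b)$ in $B=\supp M$.

We first show that every bad pair in $B$ is $(a,b)$ or $(b,a)$. Let
$m=(m_c)$ be the dimension vector of $M$, let $s_c$ be that of $S_c$,
and let $q$ be the Euler form of $B$. Put
$\langle x,y\rangle=q(x+y)-q(x)-q(y)$. As $M$ is not simple, (C4)
gives
$$2-\langle m,s_c\rangle=q(m-s_c)\geq1\qquad(c\in B).$$
If $\langle m,s_c\rangle=1$, then $m-s_c$ is the dimension vector of
an indecomposable module smaller than $M$. Its support cannot contain
both $a$ and $b$, so $c\in\{a,b\}$ and $m_c=1$. But
$\sum_cm_c\langle m,s_c\rangle=\langle m,m\rangle=2$. Hence
$m_a=m_b=1$ and
$$\{a,b\}=\{c\in B\mid\langle m,s_c\rangle=1\}.$$
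The right hand side does not depend on the chosen bad pair, which
proves the claim.

Put $u=\eps(S_a,S_b)\neq0$ and $v=\eps(S_b,S_a)$. Let $X$ and $Y$ be
$B$-modules with dimension vectors $x$ and $y$. As $B$ has no oriented
cycles, $X$ has a filtration with one factor $S_c^{x_c}$ for each
vertex $c$, and likewise for $Y$. The filtration of $X$ gives
$\eps(S_a,X)=x_bu$ and $\eps(S_b,X)=x_av$, and $\eps(S_c,X)=0$ for all
other $c\in B$. The filtration of $Y$ then gives
$$\eps(Y,X)\geq|y_ax_bu-y_bx_av|.$$
Taking $X=Y=M$ and using \eqref{eq:hyp}, we find that $u=v$. Corollary
\ref{cor:arrows} now shows that
\begin{equation}\label{eq:ratio}
y_ax_b=y_bx_a
\end{equation}
for every arrow $X\to Y$ in the Auslander--Reiten quiver of $B$.

Since $B$ is representation-finite and $\Hom_B(P^B_a,M)\neq0$, there
is a chain of irreducible maps
$$P^B_a=X_0\to X_1\to\cdots\to X_r=M\qquad(r\geq0)$$
between indecomposable modules, with non-zero composite. Every $X_j$
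has $a$ in its support. By \eqref{eq:ratio}, the ratio
$\dim X_je_b/\dim X_je_a$ is independent of $j$. It equals $1$ for
$j=r$. So $b\in\supp P^B_a$, and there is a path from $a$ to $b$. The
same argument with $a$ and $b$ interchanged gives a path from $b$ to
$a$. This contradicts (C3).
\end{proof}

\begin{remark}
Condition \eqref{eq:hyp} does not prevent cancellation by itself. Let
$\La$ be the linearly oriented quiver with vertex set $\mathbb{Z}$,
bound by all paths of length $3$, and let $g$ be translation by $5$.
Then \eqref{eq:hyp} holds. However, $\Ext^3_\La(S_1,gS_0)$ and
$\Ext^4_\La(S_0,gS_1)$ are both one-dimensional, and they cancel for
the indecomposable module with support $\{0,1\}$. Here the global
dimension is infinite, so section 2 does not apply.
\end{remark}

\section{The characterisation of selforthogonal algebras}

Let $A$ now be any finite-dimensional $\kk$-algebra. For an $A$-module
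$M$, put
$$q_A(M)=\sum_{S,T}\,[M:S]\,[M:T]\sum_{i=0}^2(-1)^i\dim\Ext^i_A(S,T),$$
where $S$ and $T$ run over the simple $A$-modules. This is the value
of the Tits form of $A$ at the dimension vector of $M$.

\begin{theorem}\label{thm:class}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ is selforthogonal.
\item For every indecomposable $A$-module $M$, the algebra $A_M$ is
representation-directed, and the natural map
$\Ext^*_{A_M}(X,Y)\to\Ext^*_A(X,Y)$ is bijective for all $A_M$-modules
$X$ and $Y$.
\item For every indecomposable $A$-module $M$, we have
$\Ext^1_A(M,M)=0$ and $q_A(M)=1$, and $\Ext^i_A(S,T)=0$ for all
$i\geq3$ and all composition factors $S,T$ of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each condition is Morita invariant and can be checked block by block,
so we may assume that $A$ is basic and connected.

Assume (i). By (C2) we have $M=FM'$ for some indecomposable
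$\La$-module $M'$. Let $B=\supp M'$. By Theorem \ref{thm:key} and
induction on length, $\Ext^*_\La(X,gY)=0$ for all $B$-modules $X,Y$
and all $g\neq1$. So (C2) shows that $F$ induces isomorphisms
$$\Ext^*_B(X,Y)=\Ext^*_\La(X,Y)\cong\Ext^*_A(FX,FY).$$
Thus $F$ is fully faithful on $\modu B$, and its essential image is
closed under extensions. The simple $B$-modules are sent to the
composition factors of $M$. Hence $F$ restricts to an equivalence
$\modu B\to\modu A_M$, and (ii) follows from (C3) and (C4).

Assume (ii). Then $M$ is a sincere directing $A_M$-module. So
$\Ext^*_{A_M}(M,M)=\kk$ and $\gldim A_M\leq2$ by \cite[2.4]{R}. The
number $q_A(M)$ is the value at $M$ of the Euler form of $A_M$, and
(iii) follows.

Assume (iii). Then $\Ext^i_A(X,Y)=0$ for all $i\geq3$ and all
$A_M$-modules $X,Y$. The Euler characteristic of $\Ext_A^*$ is
additive in each variable, so
$$1=q_A(M)=\dim\End_A(M)+\dim\Ext^2_A(M,M).$$
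Hence $\Ext^2_A(M,M)=0$, and (i) holds.
\end{proof}

\section{The global dimension}

\subsection{The upper bound}

Suppose again that $A$ is basic, connected and selforthogonal, with
cover $\La$. Let $M_0$ be an indecomposable $\La$-module of projective
dimension $d$. For $0\leq i<d$, choose an indecomposable summand
$M_{i+1}$ of the first syzygy $\Omega M_i$ with $\pd M_{i+1}=d-i-1$.

We choose vertices $v_i$, with $S_{v_i}$ in the top of $M_i$, by
descending induction on $i$. The vertex $v_d$ is arbitrary. Since
$M_{i+1}$ lies in the radical of the projective cover of $M_i$, we can
choose $v_i$ so that $v_{i+1}\in\supp\rad(e_{v_i}\La)$. There is then
a path of positive length from $v_i$ to $v_{i+1}$. As $M_j$ is a
summand of $\Omega^{j-i}M_i$, we also have
\begin{equation}\label{eq:chain}
\Ext^{j-i}_\La(M_i,S_{v_j})\neq0\qquad(0\leq i\leq j\leq d).
\end{equation}

\begin{lemma}\label{lem:orbits}
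The vertices $v_0,\ldots,v_d$ lie in distinct $G$-orbits.
\end{lemma}

\begin{proof}
Suppose that $v_j=gv_i$ with $i<j$. Then $g\neq1$, because $\La$ has
no oriented cycles. By \eqref{eq:chain},
$\Ext^{j-i}_\La(S_a,S_{gv_i})\neq0$ for some $a\in\supp M_i$. Since
$v_i\in\supp M_i$, this contradicts Theorem \ref{thm:key}.
\end{proof}

\begin{theorem}\label{thm:gldim}
Let $A$ be a selforthogonal algebra with $n$ simple modules. Then
$\gldim A\leq n-1$. If an indecomposable $A$-module $M$ has $s$
non-isomorphic composition factors, then $\pd M\leq n+1-s$.
\end{theorem}

\begin{proof}
We may assume that $A$ is basic and connected. Write $M=FM_0$, so that
$d=\pd M_0=\pd M$. There are $n$ orbits of vertices, so Lemma
\ref{lem:orbits} gives $d\leq n-1$.

Let $B=\supp M_0$, which meets exactly $s$ orbits. Suppose that
$hv_j\in B$ for some $h\in G$ and some $j\geq2$. By \eqref{eq:chain}
and Theorem \ref{thm:key} we have $h=1$. Then
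$\Ext^j_B(M_0,S_{v_j})\neq0$, whereas $\pd_BM_0\leq1$ by (C4). So the
orbits of $v_2,\ldots,v_d$ do not meet $B$, and $d-1\leq n-s$.
\end{proof}

\subsection{The case of equality}

Let $L_n$ be the path algebra of the quiver $0\to1\to\cdots\to n-1$
modulo all paths of length $2$. It is representation-directed, and
hence selforthogonal, and it has global dimension $n-1$.

\begin{theorem}\label{thm:equality}
Let $A$ be a selforthogonal algebra with $n$ simple modules. If
$\gldim A=n-1$, then $A$ is Morita equivalent to $L_n$.
\end{theorem}

\begin{proof}
We may assume that $A$ is basic. It is connected, by Theorem
\ref{thm:gldim} applied to its blocks. Take $M_0$ to be a simple
$\La$-module with $d=n-1$. By Lemma \ref{lem:orbits}, the vertices
$v_0,\ldots,v_{n-1}$ represent all the $G$-orbits. Let
$0\leq i\leq n-1$, and assume inductively that $M_j=S_{v_j}$ for all
$j\leq i$. Put $P=e_{v_i}\La$ and $B=\supp P$. Recall that each
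composition factor of an indecomposable projective module occurs only
once.

Suppose that $hv_j\in B$ for some $h\in G$. By \eqref{eq:chain}, one
of $\Ext^*_\La(S_{v_i},S_{v_j})$ and $\Ext^*_\La(S_{v_j},S_{v_i})$ is
non-zero. So $h=1$ by Theorem \ref{thm:key}. As there are no oriented
cycles, $j\geq i$. As $\gldim B\leq2$, formula \eqref{eq:chain} gives
$j\leq i+2$. In particular $P$ is simple if $i=n-1$.

Let $i<n-1$, so that $v_{i+1}\in B$. Suppose that $i+2\leq n-1$ and
$v_{i+2}\in B$. Then $\rad P$ has length $2$. It is not projective
over $B$, because $\Ext^2_B(S_{v_i},S_{v_{i+2}})\neq0$. If it were
indecomposable it would be $P^B_{v_{i+1}}$, so
$\rad P=S_{v_{i+1}}\oplus S_{v_{i+2}}$. But then $P/S_{v_{i+1}}$ is
indecomposable and its support $\{v_i,v_{i+2}\}$ is not convex, which
contradicts (C4). Hence $\rad P=S_{v_{i+1}}$. This gives
$M_{i+1}=S_{v_{i+1}}$ and completes the induction.

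We have now found all the indecomposable projective $A$-modules, and
they show that $A\cong L_n$.
\end{proof}

\section{The Hochschild cohomology ring}

We use the result of Happel \cite[Section 5]{H} that $\HH^*(C)=\kk$
for every simply connected representation-directed algebra $C$.

\begin{theorem}\label{thm:HH}
Let $A$ be a basic connected selforthogonal algebra, and let $G$ be
the free group of section 1. Then $\HH^0(A)=\kk$,
$\HH^1(A)\cong\Hom(G,\kk)$, and $\HH^i(A)=0$ for $i\geq2$.
\end{theorem}

\begin{proof}
The resolution \eqref{eq:res} descends to a projective bimodule
resolution of $A=\La/G$. Hence $\HH^*(A)$ is the cohomology of a
complex whose term in degree $r$ is
$$\bigoplus_{(a,b)}\ \bigoplus_{h\in G}\Hom_\kk(T^r(a,b),e_a\La e_{hb}),$$
where $(a,b)$ runs over representatives of the $G$-orbits of pairs of
vertices. If $e_a\La e_{hb}\neq0$, then $a$ and $hb$ lie in the
support of $e_a\La$. Theorem \ref{thm:key} then gives $T^r(a,b)=0$
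unless $h=1$. So this complex is the complex of $G$-invariants of
$\mathcal{Q}=\Hom_{\La^e}(\mathcal{P},\La)$, where
$$\mathcal{Q}^r=\prod_{a,b}\Hom_\kk(T^r(a,b),e_a\La e_b).$$
Each $\mathcal{Q}^r$ is a coinduced $\kk G$-module, since $G$ permutes
the pairs $(a,b)$ freely.

The cohomology of $\mathcal{Q}$ is that of the standard Hochschild
cochain complex of the category $\La$. By (C3), $\La$ is the union of
an ascending sequence of finite connected convex subcategories. Its
cochain complex is the inverse limit of theirs, along surjective
restriction maps. Each of these complexes has cohomology $\kk$,
spanned by the identity, and so the same is true of the limit. Thus
$\mathcal{Q}$ is a resolution of the trivial $\kk G$-module by
coinduced modules, and $\HH^*(A)\cong H^*(G,\kk)$. The result follows
because $G$ is free.
\end{proof}

\section{Summary}

Theorems \ref{thm:class}, \ref{thm:gldim}, \ref{thm:equality} and
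\ref{thm:HH} combine to give the following statement.

\begin{theorem}
A finite-dimensional algebra $A$ over an algebraically closed field is
selforthogonal if and only if the support algebra of each
indecomposable $A$-module is representation-directed and is the
quotient of $A$ by a stratifying ideal. If this holds and $A$ has $n$
simple modules, then $\HH^i(A)=0$ for all $i\geq2$ and
$\gldim A\leq n-1$. Equality holds precisely when $A$ is Morita
equivalent to $L_n$.
\end{theorem}

In particular, a selforthogonal algebra whose quiver has an oriented
cycle has global dimension at most $n-2$. For cyclic Nakayama algebras
this improves the bound of \cite[Corollary 4.10]{BHMPS}. The value
$n-2$ is attained by the algebra with Kupisch series $[2,3,2,3]$ of
\cite[Example 4.11]{BHMPS}.

\begin{thebibliography}{99}

\bibitem{ASS} Assem, I., Simson, D. and Skowro\'nski, A., {\em Elements
of the representation theory of associative algebras, Vol. 1}, London
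Math. Soc. Student Texts {\bf 65}, Cambridge University Press, 2006.

\bibitem{ARS} Auslander, M., Reiten, I. and Smal\o, S.O., {\em
Representation theory of Artin algebras}, Cambridge University Press,
1995.

\bibitem{BGRS} Bautista, R., Gabriel, P., Roiter, A.V. and Salmer\'on,
L., {\em Representation-finite algebras and multiplicative bases},
Invent. Math. {\bf 81} (1985), 217--285.

\bibitem{BHMPS} Bauwens, F., Hartung, C., Marczinzik, R., Poelders, E.
and Schmitz, S., {\em Selforthogonal algebras}, arXiv:2612.05307.

\bibitem{Bo} Bongartz, K., {\em Algebras and quadratic forms}, J.
London Math. Soc. {\bf 28} (1983), 461--469.

\bibitem{BG} Bongartz, K. and Gabriel, P., {\em Covering spaces in
representation-theory}, Invent. Math. {\bf 65} (1982), 331--378.

\bibitem{BrG} Bretscher, O. and Gabriel, P., {\em The standard form of
a representation-finite algebra}, Bull. Soc. Math. France {\bf 111}
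(1983), 21--40.

\bibitem{BL} Buchweitz, R.-O. and Liu, S., {\em Hochschild cohomology
and representation-finite algebras}, Proc. London Math. Soc. {\bf 88}
(2004), 355--380.

\bibitem{E} Enomoto, H., {\em The Cartan determinant conjecture for
representation-finite algebras}, arXiv:2608.23132.

\bibitem{G} Gabriel, P., {\em The universal cover of a
representation-finite algebra}, Lecture Notes in Math. {\bf 903},
Springer, 1981, 68--105.

\bibitem{GJ} Getzler, E. and Jones, J.D.S., {\em The cyclic homology
of crossed product algebras}, J. Reine Angew. Math. {\bf 445} (1993),
161--174.

\bibitem{Gr} Green, E.L., {\em Remarks on projective resolutions},
Lecture Notes in Math. {\bf 832}, Springer, 1980, 259--279.

\bibitem{Gu} Gustafson, W.H., {\em Global dimension in serial rings},
J. Algebra {\bf 97} (1985), 14--16.

\bibitem{Ha} Hall, M., Jr., {\em Coset representations in free
groups}, Trans. Amer. Math. Soc. {\bf 67} (1949), 421--432.

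\bibitem{H} Happel, D., {\em Hochschild cohomology of
finite-dimensional algebras}, Lecture Notes in Math. {\bf 1404},
Springer, 1989, 108--126.

\bibitem{HZ} Happel, D. and Zacharia, D., {\em Algebras of finite
global dimension}, in: Algebras, quivers and representations, Abel
Symp. {\bf 8}, Springer, 2013.

\bibitem{K} Keller, B., {\em Invariance and localization for cyclic
homology of DG algebras}, J. Pure Appl. Algebra {\bf 123} (1998),
223--273.

\bibitem{L} Lenzing, H., {\em Nilpotente Elemente in Ringen von
endlicher globaler Dimension}, Math. Z. {\bf 108} (1969), 313--324.

\bibitem{R} Ringel, C.M., {\em Tame algebras and integral quadratic
forms}, Lecture Notes in Math. {\bf 1099}, Springer, 1984.

\end{thebibliography}
\end{document}
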